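\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pl}{\partial}
\newcommand{\tg}{\tilde g}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\begin{center}
{\Large\bf ON THE OPTIMAL REGULARITY OF THE PLURICOMPLEX GREEN'S FUNCTION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
On a compact K\"ahler manifold with boundary, the pluricomplex Green's function with prescribed analytic singularities is shown to be $C^{1,1}$ up to the boundary, away from its poles. No condition is imposed on the Levi form, and the weights of the poles may be any interior point of the set of weights for which a Green's function exists. Neither the regularity nor the range can be improved. The proof combines a boundary estimate for the second derivatives in the degenerate Monge-Amp\`ere equation with a smoothing procedure for bounded subsolutions.
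\end{abstract}

\section{Introduction}

Solutions of the homogeneous complex Monge-Amp\`ere equation are seldom smooth, and in general one can hope only for bounded second derivatives. We prove such a bound for the pluricomplex Green's function, in the setting of Phong and Sturm \cite{PS12}.

Let $\bar M$ be a connected compact complex manifold of dimension $n$, with interior $M$ and smooth boundary $\pl M\neq\emptyset$. Let $\omega$ be a K\"ahler form on $\bar M$, and write $dd^c=\frac i2\pl\bar\pl$. Fix a set $P=\{p_1,\dots,p_N\}\subset M$. Near each $p_m$, fix a finite system $f_m=(f_{1m},f_{2m},\dots)$ of holomorphic functions whose only common zero is $p_m$. A {\it subsolution with weights} $\e\in(0,\infty)^N$ is a function $u\in PSH(M,\omega)$, locally bounded on $M\setminus P$, such that
\begin{equation}\label{sub}
\lim_{z\to\pl M}u(z)=0,\qquad u=\e_m\log\sum_j|f_{jm}|^2+O(1)\ \text{ near }p_m .
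\end{equation}
A {\it Green's function} is a subsolution $G$ which satisfies, in the sense of \cite{BT82},
\begin{equation}\label{MA}
(\omega+dd^cG)^n=0\quad\text{on }M\setminus P .
\end{equation}
The main theorem of \cite{PS12} is that, for small weights, $G$ exists, is unique, and is $C^\alpha$ on $\bar M\setminus P$ for all $\alpha<1$.

More is known when the Levi form of $\pl M$ has a sign. On strongly pseudoconvex domains in ${\bf C}^n$, the classical Green's function is $C^{1,1}$ by the work of Guan \cite{Gb} and B\l ocki \cite{B00}. Krylov \cite{Kr} obtained $C^{1,1}$ solutions there for general smooth boundary values, and Dinew and Sroka \cite{DS} have given an analytic proof. On manifolds with {\it weakly pseudoconcave} boundary, Chu, Tosatti and Weinkove \cite{CTW1,CTW2} proved $C^{1,1}$ regularity, building on \cite{C00,B12,Bo,PS09}. Their theorem applies to the Green's functions of \cite{PS12} under that hypothesis. McCleerey \cite{Mc} treated products with a disk, for weights up to the Seshadri constant, and Chu and McCleerey \cite{CM} treated nef and big classes. The $C^{1,1}$ theorems in both papers retain pseudoconcavity. For an arbitrary boundary, Ko\l odziej and Nguyen \cite{KN} obtain H\"older continuous solutions from H\"older continuous subsolutions. For domains with a subsolution, a double normal estimate is put forward in the preprint \cite{DPZ}, by an adaptation of Trudinger's barrier; we do not use it.

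Pseudoconcavity enters these works at one place. On $\pl M$, the equation expresses the double normal derivative as a quotient, whose denominator is the determinant of $\omega+dd^cG$ on the complex tangent space. This determinant is bounded below if $\pl M$ is pseudoconcave, and may vanish otherwise.

Our first aim is to remove every condition on the boundary. For this we follow the two-step scheme of Krylov, in the form given by Ivochkina, Trudinger and Wang \cite{ITW} and used in \cite{DS}: a weak interior estimate, followed by a local barrier argument. The interior estimate in those works depends on a strictly convex or plurisubharmonic defining function, which is not available here. We use instead a Hermitian metric built from the solution itself. Our second aim is to reach the full range of weights, where the only subsolution at hand may be discontinuous.

\section{The Main Results}

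Let $\cE\subset(0,\infty)^N$ be the set of weights for which a subsolution exists. It is convex and contains all small weights. Hence $(1-s)\e$ is an interior point of $\cE$ whenever $\e\in\cE$ and $0<s<1$. For one pole, $\cE$ is an interval with left endpoint $0$.

\begin{theorem}\label{T1}
Let $(\bar M,\omega)$ be a compact K\"ahler manifold with arbitrary smooth boundary.

{\rm(a)} A Green's function with weights $\e$ exists if and only if $\e\in\cE$.

{\rm(b)} If $\e$ is an interior point of $\cE$, the Green's function $G$ is unique, and
\[
G\in C^{1,1}_{loc}(\bar M\setminus P).
\]
Moreover $|\nabla^2G|\le C\,\dist(\cdot,P)^{-k}$ for some constants $C,k$.

{\rm(c)} If in addition each $f_m$ generates the maximal ideal at $p_m$, then the term $O(1)$ in {\rm(\ref{sub})} extends to a $C^{1,1}$ function on the blow-up of $p_m$, and one can take $k=2$.
\end{theorem}

The substance of the theorem is in (b) and (c); part (a) follows by a monotone limit. For general $f_m$ we make no claim about the best $k$.

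The proof also applies when there are no poles. Thus, {\it if $\vp_0\in C^\infty(\bar M)$ and $\omega+dd^c\vp_0>0$, the solution of $(\omega+dd^c\vp)^n=0$, $\vp|_{\pl M}=\vp_0$, lies in $C^{1,1}(\bar M)$.} This is \cite[Corollary 1.3]{CTW1} without its pseudoconcavity hypothesis.

Call $M$ strongly pseudoconvex if some $\rho_0\in C^\infty(\bar M)$ vanishes on $\pl M$ and has $dd^c\rho_0>0$ on $\bar M$. For smooth boundary values, the next statement sharpens \cite[Theorem 2]{PS12}.

\begin{theorem}\label{T2}
Let $M$ be strongly pseudoconvex, and let $\omega$ be any smooth closed non-negative $(1,1)$-form on $\bar M$. For all weights $\e$ and all $\vp_b\in C^\infty(\pl M)$, the Green's function with boundary values $\vp_b$ exists, is unique, and lies in $C^{1,1}_{loc}(\bar M\setminus P)$.
\end{theorem}

Finally, in Theorem \ref{T1}(b) one cannot replace $C^{1,1}$ by $C^2$, and at a boundary point of $\cE$ any given H\"older exponent can fail.

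\begin{theorem}\label{T3}
Let $n\ge2$, $M={\bf P}^{n-1}\times\{|w|<1\}$ and $\omega=dd^c(\log(1+|z|^2)+|w|^2)$. Take one pole at $(0,0)$, with $f=(z_1^k,\dots,z_{n-1}^k,w)$. Then $\cE=(0,1/k]$.

{\rm(i)} If $k=1$ and $0<\e<1$, then $G\notin C^2(M\setminus P)$.

{\rm(ii)} If $k\ge3$ and $\e=1/k$, then $G$ is unique, and $G\notin C^\alpha_{loc}(M\setminus P)$ for $\alpha>2/k$.
\end{theorem}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

In the two key lemmas, $(\bar X,\omega)$ is a compact K\"ahler manifold with non-empty smooth boundary. We fix $\rho\in C^\infty(\bar X)$, positive in $X$ and equal near $\pl X$ to the distance from $\pl X$.

\begin{lemma}\label{L1}
Let $K\ge1$, and let $E\subset\{\rho>1/K\}$ be a compact analytic set, possibly empty. There are $t_0,A,C>0$, depending only on $(X,\omega,\rho,K)$, with the following property. Let $0<t\le t_0$, and let $\vp\in C^\infty(\bar X\setminus E)$ satisfy
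\begin{equation}\label{eq}
\omega+dd^c\vp>0,\qquad(\omega+dd^c\vp)^n=t^n\omega^n,\qquad\vp|_{\pl X}=0 .
\end{equation}
Assume that $\vp\le K\rho$ on $\{\rho\le1/K\}$, and that $\vp\to+\infty$ and $e^{-K\vp}(|\nabla\vp|+|\nabla^2\vp|)\to0$ at $E$. Then
\[
|\nabla\vp|+|\nabla^2\vp|\le Ce^{A\vp}\quad\text{on }\bar X\setminus E .
\]
\end{lemma}

\begin{lemma}\label{L2}
Let $\alpha$ be a smooth closed real $(1,1)$-form on $\bar X$, positive along $\pl X$. Suppose that a bounded $\alpha$-plurisubharmonic function $u$ tends to $0$ at $\pl X$ and satisfies $\alpha+dd^cu\ge c_0\omega$, with $c_0>0$. Then there is $\underline u\in C^\infty(\bar X)$ with $\underline u|_{\pl X}=0$ and $\alpha+dd^c\underline u>0$ on $\bar X$.
\end{lemma}

We shall also use the following two known results.

(A) If $\alpha$ is a K\"ahler form on $\bar X$ and $0<dV\le\alpha^n$ is a smooth volume form, there is $\Phi\in C^\infty(\bar X)$ with $\alpha+dd^c\Phi>0$, $(\alpha+dd^c\Phi)^n=dV$ and $\Phi|_{\pl X}=0$. See \cite{Gb,B12,Bo}.

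(B) If $\alpha$ is a smooth real $(1,1)$-form and $u$ is a bounded $\alpha$-plurisubharmonic function, then on any open set $X'\Subset X$ there are smooth $u_j\downarrow u$ with $\alpha+dd^cu_j\ge-o(1)\,\omega$. See \cite{BK}.

\medskip
We first deduce Theorem \ref{T1}. Let $\ell_m$ be smooth off $p_m$, equal to $\log\sum_j|f_{jm}|^2$ near $p_m$, and zero outside a small neighborhood of $p_m$. Put $\ell=\sum\e_m\ell_m$.

As in \cite{PS12} we pass to a resolution. By Hironaka's theorem, there is a composition $\pi:\bar X\to\bar M$ of blow-ups with smooth centers over $P$ which makes the ideals $(f_m)$ principal. Let $E=\pi^{-1}(P)$, and identify $\bar X\setminus E$ with $\bar M\setminus P$. Then $\Omega=\pi^*\omega+dd^c\ell$ extends smoothly across $E$. By \cite[Lemma 6]{PS12}, there is a function $\ell_0$, smooth off $E$ and zero near $\pl X$, such that $\vartheta=dd^c\ell_0$ extends smoothly across $E$ and $\pi^*\omega+\vartheta>0$. Locally, $\ell_0$ is a smooth function plus a positive combination of the $\log|s_i|^2$, where the $s_i$ define the components of $E$. After adding a small multiple of $\ell$, we may assume that every component occurs.

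Let $\e$ be an interior point of $\cE$. For some $\kappa\in(0,1)$ there is a subsolution with weights $\e/(1-\kappa)$. Multiplying it by $1-\kappa$, we get a subsolution $u$ with weights $\e$ and $\omega+dd^cu\ge\kappa\omega$. The bounded function $\Phi_0=u-\ell$ extends across $E$. With $\Omega_b=\Omega+b\vartheta$, it satisfies
\begin{equation}\label{weaksub}
\Omega_b+dd^c\Phi_0\ge b(\pi^*\omega+\vartheta)>0,\qquad0<b\le\kappa .
\end{equation}
Lemma \ref{L2} gives smooth functions $\underline\Phi_b$, zero on $\pl X$, with $\Omega_b+dd^c\underline\Phi_b>0$. We fix the K\"ahler form $\omega_X=\Omega_\kappa+dd^c\underline\Phi_\kappa$.

For $b\le\kappa/2$, choose $0<t=t_b\le b$ so small that $t\omega_X$ is less than both $\Omega_b+dd^c\underline\Phi_b$ and $b(\pi^*\omega+\vartheta)$. By (A) there is a smooth solution of
\[
\Omega_b+dd^c\Phi_b>0,\qquad(\Omega_b+dd^c\Phi_b)^n=t^n\omega_X^n,\qquad\Phi_b|_{\pl X}=0 .
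\]
We claim that
\begin{equation}\label{C0}
\Phi_0\le\Phi_b\le C\rho .
\end{equation}
The upper bound follows by comparison with a solution of the Poisson equation, and $C$ depends only on an upper bound for $\Omega_b$. At a positive maximum of $\Phi_0-\Phi_b$, (\ref{weaksub}) would force $\Omega_b+dd^c\Phi_b>t\omega_X$, contrary to the equation. This proves the claim.

The function $\vp=\Phi_b-\underline\Phi_\kappa-(\kappa-b)\ell_0$ solves (\ref{eq}) for the form $\omega_X$. Since $\kappa-b\ge\kappa/2$, it satisfies the hypotheses of Lemma \ref{L1} with $K$ independent of $b$. So for small $b$,
\[
|\nabla\Phi_b|+|\nabla^2\Phi_b|\le Ce^{-C\ell_0}
\]
uniformly in $b$. A subsequence converges in $C^1_{loc}(\bar X\setminus E)$, as $b\to0$, to a function $\Phi$ which satisfies the same bounds and (\ref{C0}). By the Bedford-Taylor convergence theorem, $G=\Phi+\ell$ is a Green's function, and it is $C^{1,1}$ on $\bar M\setminus P$. Both $e^{\ell_0}$ and the Jacobian of $\pi$ are bounded below by a power of $\dist(x,E)$, and $\dist(x,E)\ge c\,\dist(\pi x,P)$. This gives the bound in (b).

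Uniqueness comes from the next lemma, applied with $Z=P$ and $v=\underline\Phi_\kappa+\ell+\kappa\ell_0$.

\begin{lemma}\label{L3}
Let $Z\supset P$ be a compact analytic subset of $M$. Suppose that $v\in C^\infty(\bar M\setminus Z)$ vanishes on $\pl M$, that $\omega+dd^cv>0$, and that $v-\ell\to-\infty$ at $Z$. If $G$ is a Green's function with weights $\e$, and $u$ is a subsolution with weights $\e'_m\ge\e_m$, then $u\le G$.
\end{lemma}

{\it Proof.} For $0<s<1$ let $w=(1-s)u+sv-s$. The set $\{G<w\}$ is relatively compact in $M\setminus Z$. By the comparison principle \cite{BT82},
\[
s^n\int_{\{G<w\}}(\omega+dd^cv)^n\le\int_{\{G<w\}}(\omega+dd^cG)^n=0 .
\]
So $w\le G$ almost everywhere, hence everywhere. Now let $s\to0$. \hfill$\Box$

\medskip
For (a), let $u$ be a subsolution with weights $\e$, and let $G_s$ be the Green's function with weights $(1-s)\e$. By Lemma \ref{L3} and (\ref{C0}), $G_s$ decreases as $s\downarrow0$, and $u\le G_s\le(1-s)\ell+C\rho$. The limit is therefore a Green's function with weights $\e$. The converse holds by definition.

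For (c), let $X$ be the blow-up of $P$. Then $\pi^*\omega+b\,dd^c\ell$ extends to a K\"ahler form on $\bar X$ for small $b>0$. Take a convex combination of $b\ell$ with a subsolution of weights $\e/(1-\kappa)$, so as to obtain the weights $\e$. This shows that Lemma \ref{L2} applies to $\Omega$ itself. We may then repeat the argument with $\ell_0=0$, using Lemma \ref{L1} with the empty set in place of $E$, and we get $\Phi\in C^{1,1}(\bar X)$. The $j$-th derivatives of $\pi^{-1}$ are $O(\dist(\cdot,P)^{-j})$, so $k=2$.

When there are no poles, replace $\omega$ by $\omega+dd^c\vp_0$, and apply (A) and Lemma \ref{L1} directly.

\medskip
It remains to prove the key lemmas. Lemma \ref{L1} occupies \S3.1--\S3.4, where $c$ and $C$ denote positive constants depending only on $(X,\omega,\rho,K)$. Lemma \ref{L2} is proved in \S3.5.

\subsection{Holomorphic vector fields}

Let $g$ and $\tg$ be the metrics of $\omega$ and $\omega+dd^c\vp$. Covariant derivatives and the norm $|\cdot|$ refer to $g$. Put
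\[
L=\tg^{p\bar q}\pl_p\pl_{\bar q},\qquad\tau=\tg^{p\bar q}g_{p\bar q},\qquad
S=\tg^{p\bar q}g^{k\bar l}(\vp_{kp}\vp_{\bar l\bar q}+\vp_{k\bar q}\vp_{\bar lp}).
\]
The $\tg$-norm of a covector is written $\|\cdot\|$. Thus $\|\alpha\|^2\le\tau|\alpha|^2$ and $|\alpha(\eta)|^2\le\tg(\eta,\bar\eta)\|\alpha\|^2$. For endomorphisms we use the product $\langle T,T'\rangle=\tg^{p\bar q}g_{k\bar l}T^k_p\overline{T'^l_q}$ and its norm $\|\cdot\|$, so that $\|I\|^2=\tau$.

We assume $t\le1/10$. Then
\begin{equation}\label{basic}
\tau\ge n/t,\qquad L\vp=n-\tau\le-\tau/2,\qquad\vp\ge c\rho .
\end{equation}
For the last inequality, choose $c$ with $\omega+c\,dd^c\rho>\omega/2$. An interior minimum of $\vp-c\rho$ would then contradict (\ref{eq}).

For $0<\theta\le1$ and a $(1,0)$-vector $\eta$, set
\[
Q(\eta)=\tg(\eta,\bar\eta)+\theta\,\re(\vp_{jk}\eta^j\eta^k),\qquad Q^*=\max_{|\eta|=1}Q(\eta).
\]
The maximum of $Q(e^{is}\eta)$ over $s$ is $\tg(\eta,\bar\eta)+\theta|\vp_{jk}\eta^j\eta^k|$. Hence $\theta|\nabla^2\vp|\le C(1+Q^*)$.

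\begin{lemma}\label{L4}
Let $\eta$ be a local holomorphic vector field, and $T^k_p=\nabla_p\eta^k$. Then
\begin{equation}\label{I1}
L(\eta\vp)=\tr T-\langle T,I\rangle,\qquad L|\eta|^2\le\|T\|^2+C\tau|\eta|^2 .
\end{equation}
At a point where $|\eta|\le1$,
\begin{equation}\label{I2}
LQ(\eta)\ge-\theta|\tr T^2|-C-C\theta\sqrt\tau\,\big(\sqrt\tau|\nabla\vp|+\sqrt S+|\nabla\vp|\,\|T\|\big).
\end{equation}
\end{lemma}

{\it Proof.} Let $Y^k_p=\tg^{k\bar q}\eta^j\nabla_j\tg_{p\bar q}$. The tensor $\nabla_j\tg_{p\bar q}$ is symmetric in $j,p$. Differentiating (\ref{eq}) once and twice gives
\[
\tr Y=0,\qquad\tg^{p\bar q}\eta^j\eta^k\nabla_j\nabla_k\tg_{p\bar q}=\tr Y^2 .
\]
Since $\pl_{\bar q}(\eta\vp)=\eta^k(\tg_{k\bar q}-g_{k\bar q})$, the first formula in (\ref{I1}) follows. The second is the standard curvature identity.

The covariant derivative of $\eta$ for the metric $\tg$ is $T+Y$, and ${\rm Ric}(\tg)={\rm Ric}(g)$. So Bochner's formula gives
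\[
L\,\tg(\eta,\bar\eta)\ge|T+Y|^2_{\tg}-C .
\]
Next, $\pl_{\bar q}(\vp_{jk}\eta^j\eta^k)=(\nabla_j\tg_{k\bar q}+R^l_{jk\bar q}\vp_l)\eta^j\eta^k$, where $R$ is the curvature of $g$ up to sign. Apply $\tg^{p\bar q}\nabla_p$. The first term gives
\[
\tr Y^2+2\,\tr TY=\tr(T+Y)^2-\tr T^2 .
\]
The second gives at most $C\sqrt\tau$ times the last bracket in (\ref{I2}). Since $|\tr(T+Y)^2|\le|T+Y|^2_{\tg}$, we obtain (\ref{I2}). \hfill$\Box$

\medskip
In each use of the maximum principle, we extend the maximizing vector to a holomorphic field with a suitable $1$-jet. (Holomorphic fields were used for a related purpose by Berman \cite{Be}.) Let $\hat g$ be a Hermitian metric, $W$ a real function, and $\eta_0$ a holomorphic field with $F=\hat g(\eta_0,\bar\eta_0)>0$ at $x_0$. Put $\eta=e^h\eta_0$, where $h$ is holomorphic, $h(x_0)=0$, and $\pl h=-\pl(W+\log F)$ at $x_0$. Since $\re h$ is pluriharmonic, the function $B=e^W\hat g(\eta,\bar\eta)$ satisfies at $x_0$
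\begin{equation}\label{gauge}
dB=0,\qquad LB\le B\,(LW+LF/F),\qquad\nabla\eta=\nabla\eta_0+\pl h\otimes\eta .
\end{equation}
In particular, take $\hat g=g$, $W=A\vp$ and $\nabla\eta_0(x_0)=0$. Then
\begin{equation}\label{gauge0}
T=-A\,\pl\vp\otimes\eta,\qquad LB\le(C-A/2)\tau B .
\end{equation}

The first estimate below is due to B\l ocki \cite{B09} and Phong and Sturm \cite{PS09}. The second is a version of the estimate of \cite{CTW1,CTW2}. We need it to be linear in the boundary term, so we give the proof.

\begin{lemma}\label{L5}
There are $A_0,A,C$ such that $|\pl\vp|^2\le Ce^{A_0\vp}$ and, for all $a\ge0$ and $0<\theta\le1$,
\begin{equation}\label{prop}
\sup_{\{\vp\ge a\}}e^{-A\vp}Q^*\le\max\Big(C,\ \sup_{\{\vp=a\}}e^{-A\vp}Q^*\Big).
\end{equation}
\end{lemma}

{\it Proof.} For $A_0\ge2K$, the function $e^{-A_0\vp/2}|\pl\vp|$ attains its maximum $\lambda>0$. Suppose that this happens at an interior point. Take the unit vector $\eta$ with $\eta\vp=|\pl\vp|$ there, and extend it as in (\ref{gauge0}) with $A=A_0$. Then $\re\eta\vp-\lambda\sqrt B$ has a local maximum.

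Since $g_{k\bar q}\eta^k$ is a positive multiple of $\vp_{\bar q}$, we have $\langle T,I\rangle\le0$. So (\ref{I1}) gives $L\,\re\eta\vp\ge-A_0|\pl\vp|$. Therefore $0\ge-A_0+\frac12(A_0/2-C)\tau$, which is false for large $A_0$ because $\tau\ge10$. Thus the maximum is on $\pl X$, where $|\nabla\vp|\le K$.

Now let $A\ge A_0$, and let $\lambda\ge1$ be the left side of (\ref{prop}). Suppose that it is attained at a point where $\vp>a$, by a unit vector $\eta$. Extend $\eta$ as in (\ref{gauge0}). Then $Q(\eta)-\lambda B$ has a local maximum. We have $\theta\sqrt S\le C\sqrt\tau\,\lambda e^{A\vp}$ and $|\pl\vp|^2\le Ce^{A\vp}$, so (\ref{I2}) gives
\[
LQ(\eta)\ge-C\tau e^{A\vp}(\lambda+A^2).
\]
Hence $(A/2-C)\lambda\le CA^2$. For a fixed large $A$ this bounds $\lambda$. \hfill$\Box$

\subsection{First derivatives near the boundary}

Near $\pl X$ the gradient of $\vp$ is now bounded. Write $\vp=\rho\chi$, so that $\chi$ is smooth up to $\pl X$ and $c\le\chi\le K$ there. Let $\nu$ be the inner unit normal.

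Fix $x_0\in\pl X$. Take holomorphic coordinates $z$ centered at $x_0$, obtained by translation from a fixed finite atlas. Let $D_r=X\cap\{|z|<r\}$ for $r\le r_0$, with $r_0$ small and uniform. By (\ref{basic}), $L(|z|^2+C\vp)\le-\tau$; this is a form of Guan's barrier \cite{Gb}. The maximum principle gives:

\smallskip
$(*)$ {\it If $\Gamma>0$, $Lw\ge-\Gamma\tau$ in $D_r$, and $w\le\Gamma|z|^2$ on $\pl D_r$, then $w\le C\Gamma\rho$ in $D_r$ along the inner normal from $x_0$.}

\smallskip
Let $V=\eta+\bar\eta$, where $\eta$ is holomorphic and affine in $z$, with bounded coefficients. Then
\begin{equation}\label{VV}
|L(V\vp)|\le C\tau,\qquad L(VV\vp)\ge-C\tau .
\end{equation}
The first bound follows from (\ref{I1}). For the second, pull (\ref{eq}) back by the flow of $V$, which is holomorphic. Then differentiate twice in the flow parameter and use the concavity of $\log\det$.

Every unit vector $\xi\in T_{x_0}\pl X$ is the value at $x_0$ of such a field $V$ with
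\begin{equation}\label{tang}
V\rho=O(|z|^2).
\end{equation}
Indeed, if $V_0$ is the constant extension of $\xi$, then $V_0\rho=2\,\re l(z)+O(|z|^2)$ with $l$ complex linear. We subtract from $V_0$ the field $2\,\re(l(z)Z)$, where $Z$ is a constant $(1,0)$-field with $Z\rho(x_0)=1$.

On $\pl X$ we have $V\vp=\chi V\rho$. So $(*)$, applied to $\pm V\vp$, gives $|V\vp|\le C\rho$ along the normal. In particular $|V\chi(x_0)|\le C$. Next let $U$ be the constant field with $U(x_0)=\nu$. Then $U\vp\ge c$ on $\pl X\cap\bar D_{r_0}$, and $(*)$ gives $U\vp\ge c-C\rho$ along the normal.

Near $\pl X$, fix smooth $(1,0)$-fields $Z_1,\dots,Z_d$ spanning $\ker\pl\rho$, and $Z_0$ with $Z_0\rho=1$. We have shown that, in a uniform collar,
\begin{equation}\label{first}
|Z_j\vp|\le C\rho\le C\vp\quad(j\ge1),\qquad|Z_0\vp|\ge c,
\end{equation}
and that $\chi|_{\pl X}$ is uniformly Lipschitz. Consequently
\begin{equation}\label{bdry}
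\nabla^2\vp=2\chi_\nu\,d\rho\otimes d\rho+O(1)\quad\text{on }\pl X .
\end{equation}
Since $\Delta\vp\ge-n$, we also have $\chi_\nu\ge-C$. It remains to bound
\[
H=1+\sup_{\pl X}|\chi_\nu| .
\]

\subsection{The weak interior estimate}

Fix $0<a\le1/3$ such that $\{\vp\le2a\}$ lies in the collar of (\ref{first}).

\begin{lemma}\label{L6}
Let $t\le\delta\le a$, and put $H_\delta=H+\delta^{-3/2}$. With $C$ independent of $\delta$,
\[
|\nabla^2\vp|\le C\,\frac{\delta H_\delta}{\vp+\delta}\quad\text{on }\{\vp\le2a\}.
\]
\end{lemma}

{\it Proof.} Put $\psi=\vp+\delta$, so that $\delta\le\psi\le1$ and $\tau\ge1/\delta$. We compare $Q$ with the Hermitian metric
\[
\hat g_{j\bar k}=g_{j\bar k}+\vp_j\vp_{\bar k}/\psi .
\]
Its model is the weight in the interior estimate of Bedford and Taylor on the ball \cite{BT76}, with $\psi$ in place of $1-|z|^2$. For any complex function $\mu$, with $y=\mu/\psi$, direct computation gives
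\begin{equation}\label{quot}
L(|\mu|^2/\psi)=\psi\big(\|\pl y\|^2+\|\bar\pl y\|^2\big)+2\,\re(\bar yL\mu)+|y|^2(\tau-n).
\end{equation}

{\it Step 1: the weight.} Define
\[
S'=\frac1\psi\sum_{j\ge1}\big(\|\pl(Z_j\vp)\|^2+\|\bar\pl(Z_j\vp)\|^2\big),\qquad
\cS=\tau+S+S'+\frac{\|\pl\vp\|^2}\psi .
\]
By (\ref{I1}) for the coordinate fields, $|L(Z_j\vp)|\le C(\tau+S)$. By (\ref{first}), $Z_j\vp/\psi$ is bounded for $j\ge1$. So (\ref{quot}) gives the first inequality below. The second comes from differentiating (\ref{eq}), and the third from (\ref{basic}).
\begin{align*}
L\sum_{j\ge1}|Z_j\vp|^2/\psi&\ge S'/2-C\big(\tau+S+\|\pl\vp\|^2/\psi\big),\\
L|\pl\vp|^2&\ge S-C\tau,\\
L\sqrt\psi&\le-\tfrac14\big(\tau+\|\pl\vp\|^2/\psi\big).
\end{align*}
Let
\[
W=A_3\sqrt\psi-A_2|\pl\vp|^2-A_1\sum_{j\ge1}|Z_j\vp|^2/\psi,\qquad\theta=A_3^{-2},
\]
where $A_1\ge1$, and $A_2/A_1$ and $A_3/A_2$ are large. Then
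\begin{equation}\label{W}
|W|\le CA_3,\qquad LW\le-A_1\cS/2,\qquad\|\pl W\|^2\le CA_3^2\cS .
\end{equation}
Until the $A_i$ are fixed, the constants $C$ do not depend on them.

Let $\lambda$ be the maximum of $Q(\eta)/(e^W\hat g(\eta,\bar\eta))$ over all $\eta\ne0$ based in $\{\vp\le2a\}$. Say it is attained at $(x_0,\eta)$, with $\hat g(\eta,\bar\eta)=1$. Put $\Lambda=Q(\eta)=\lambda e^{W(x_0)}$. In Steps 2 to 4 we suppose that $0<\vp(x_0)<2a$ and $\Lambda\ge\delta^{-1/2}$, and we derive a contradiction. All computations are at $x_0$.

\smallskip
{\it Step 2: the extension of $\eta$.} Write $\eta=\sum_{j\ge0}c_jZ_j$ with bounded $c_j$. Since $|\eta\vp|\le\sqrt\psi$, (\ref{first}) gives $|c_0|\le C\sqrt\psi$. Let $\eta^\sharp=\sum c_jZ_j$ be the smooth extension with constant coefficients, and let $\mu^\sharp=\eta^\sharp\vp$. Then
\begin{equation}\label{sharp}
\|\pl\mu^\sharp\|^2+\|\bar\pl\mu^\sharp\|^2\le C\psi(S'+S+\tau)\le C\psi\cS .
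\end{equation}
Also $\tg(\eta,\bar\eta)=\bar\eta\mu^\sharp+O(1)\le\tg(\eta,\bar\eta)^{1/2}\|\bar\pl\mu^\sharp\|+C$. Since $\psi\tau\ge1$, it follows that
\begin{equation}\label{geta}
\|\tg_{k\bar q}\eta^k\|^2=\tg(\eta,\bar\eta)\le C\psi\cS .
\end{equation}
Because $\eta$ is a maximizing vector, $\Lambda\,\hat g_{k\bar q}\eta^k=\tg_{k\bar q}\eta^k+\theta\,\overline{\vp_{kq}\eta^k}$. Hence
\begin{equation}\label{orth}
\|\hat g_{k\bar q}\eta^k\|^2\le C\cS/\Lambda^2\le C\psi\cS .
\end{equation}
Let $(T_1)^k_p=\nabla_p(\eta^\sharp)^k$, so that $|T_1|\le C$. Extend $\eta$ to a holomorphic field $\eta_0$ with
\[
\nabla\eta_0=T_0=\frac{\eta\vp}\psi\,I+T_1\quad\text{at }x_0 .
\]

{\it Step 3: the main cancellation.} Let $\mu=\eta_0\vp$ and $y=\mu/\psi$, so that $|y|^2\le1/\psi\le\tau$. By the choice of $T_0$,
\begin{equation}\label{dy}
\psi\,\pl_py=\pl_p\mu^\sharp,\qquad\psi\,\pl_{\bar q}y=(\tg_{k\bar q}-\hat g_{k\bar q})\eta^k .
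\end{equation}
So (\ref{sharp})--(\ref{orth}) give $\psi(\|\pl y\|^2+\|\bar\pl y\|^2)\le C\cS$. Consider $F=\hat g(\eta_0,\bar\eta_0)=|\eta_0|^2+|\mu|^2/\psi$. By (\ref{I1}) and (\ref{quot}),
\begin{align*}
LF&\le\|T_0\|^2-2\,\re(\bar y\langle T_0,I\rangle)+|y|^2\tau+2\,\re(\bar y\,\tr T_0)-n|y|^2+C\cS\\
&=\|T_0-yI\|^2+n|y|^2+2\,\re(\bar y\,\tr T_1)+C\cS\ \le\ C\cS .
\end{align*}
Thus the terms of size $|y|^2\tau$, which $W$ could not absorb, cancel exactly. Similarly, (\ref{dy}) gives
\[
\pl_pF=\bar y\,\pl_p\mu^\sharp+y\,\tg_{p\bar k}\bar\eta^k+g_{k\bar l}(T_1)^k_p\bar\eta^l ,
\]
so that $\|\pl F\|^2\le C\cS$. Now pass to $\eta=e^h\eta_0$ and $B=e^W\hat g(\eta,\bar\eta)$ as in (\ref{gauge}). By (\ref{W}),
\begin{equation}\label{LB}
\lambda LB\le(C-A_1/2)\Lambda\cS,\qquad\|\pl h\|^2\le CA_3^2\cS .
\end{equation}

{\it Step 4: the contradiction.} With $T=T_0+\pl h\otimes\eta$, we have
\[
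\tr T^2=\tr T_0^2+2\,\pl h(T_0\eta)+(\pl h(\eta))^2 .
\]
Here $|T_0|^2\le C/\delta\le C\cS$, and the squared $\hat g$-norm of $T_0\eta$ is also at most $C/\delta$. Moreover $\tg\le\Lambda\hat g$, by the maximality of $\Lambda$. Hence
\[
|\tr T^2|\le CA_3^2\Lambda\cS,\qquad\|T\|\le C\sqrt{\tau/\delta}+CA_3\sqrt\cS\le CA_3\Lambda\sqrt\cS .
\]
Since $\theta=A_3^{-2}$, (\ref{I2}) gives $LQ(\eta)\ge-C\Lambda\cS$. But $Q(\eta)-\lambda B$ has a local maximum at $x_0$, so (\ref{LB}) gives $0\ge A_1/2-C$. We fix $A_1$ so large that this is false, and then we fix $A_2$.

\smallskip
{\it Step 5: the remaining cases.} Suppose that $\vp(x_0)=2a$. On $\{\vp=a\}$ we have $\hat g\le Cg$. So (\ref{prop}) gives
\[
\lambda\le e^{-W(x_0)}Q^*(x_0)\le Ce^{-W(x_0)}\Big(1+\lambda\sup_{\{\vp=a\}}e^W\Big).
\]
Since $\delta\le a$, we have $W(x_0)-\sup_{\{\vp=a\}}W\ge A_3\sqrt a/4-CA_2$. We fix $A_3$ so large that the coefficient of $\lambda$ on the right is at most $1/2$. From now on $C$ may depend on the $A_i$, and in this case $\lambda\le C$.

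If $x_0\in\pl X$, then $\psi=\delta$ and $|\eta\rho|^2\le C\delta$, so (\ref{bdry}) gives $\lambda\le C(1+\delta H)$. If $0<\vp(x_0)<2a$, then $\lambda\le C\delta^{-1/2}$ by Step 4. In every case $\lambda\le C\delta H_\delta$. Since $\hat g\le Cg/\psi$, the lemma follows. \hfill$\Box$

\subsection{The double normal derivative}

This step adapts the argument of \cite{ITW}. Let $r$ be small, put $\delta=r^{10}$, and assume $t\le\delta$. The constants $C$ do not depend on $r$. Note that $H_\delta r^4\ge1$.

Fix $x_0\in\pl X$ and a field $V$ as in (\ref{tang}), and set
\begin{equation}\label{w}
w=VV\vp-\chi(x_0)VV\rho=(\chi-\chi(x_0))VV\rho+2(V\rho)(V\chi)+\rho\,VV\chi .
\end{equation}
By (\ref{VV}), $Lw\ge-C\tau$. On $\pl X$ we have $|V\chi|\le C+H|V\rho|$ and $VV\rho=O(|z|)$. Hence
\begin{equation}\label{wb}
|w|\le C|z|^2+CH|z|^4\quad\text{on }\pl X .
\end{equation}

We claim that $w\le CH_\delta r^4$ on $\bar D_r$. Where $\rho\ge r^6$, this follows from Lemma \ref{L6}. If $\rho(x)<r^6$, let $x_1$ be the boundary point nearest to $x$, and consider the coordinate ball of radius $r/2$ about $x_1$. On its intersection with $\pl X$, (\ref{wb}) gives $w\le C_1H_\delta r^4$. On the whole ball, Lemma \ref{L6} gives $w\le CH_\delta$. Apply $(*)$ at $x_1$ to $w-C_1H_\delta r^4$, with $\Gamma=CH_\delta r^{-2}$. We get
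\[
w(x)\le C_1H_\delta r^4+CH_\delta r^{-2}\rho(x)\le CH_\delta r^4,
\]
which proves the claim.

By the claim and (\ref{wb}), $w\le CH_\delta r^2|z|^2$ on $\pl D_r$. Now $(*)$ and (\ref{w}) give
\[
VV\chi(x_0)=w_\nu(x_0)\le CH_\delta r^2 .
\]
By (\ref{tang}), the integral curve of $V$ through $x_0$ agrees to second order with a curve in $\pl X$, whose acceleration is bounded. Since $\chi|_{\pl X}$ is uniformly Lipschitz, its Hessian on $\pl X$ is therefore at most $CH_\delta r^2$ at every point.

So for each $x_0$ there is a real affine function $l(z)$, with bounded coefficients and $l(x_0)=\chi(x_0)$, such that
\[
\chi\le l+CH_\delta r^2|z|^2\quad\text{on }\pl X\cap\bar D_{r_0}.
\]
With $U$ as in \S3.2, put
\[
w_1=U\vp-l\,U\rho=(\chi-l)U\rho+\rho\,U\chi .
\]
The first expression shows that $w_1$ is bounded and that $Lw_1\ge-C\tau$. The second shows that $w_1\le CH_\delta r^2|z|^2$ on $\pl X$. So $(*)$, applied on $D_{r_0}$, gives $2\chi_\nu(x_0)\le CH_\delta r^2$. Since $\chi_\nu\ge-C$, we conclude that
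\[
H\le Cr^2(H+r^{-15}).
\]
Fix $r$ with $Cr^2\le1/2$ and $r^{10}\le\min(a,1/10)$, and set $t_0=r^{10}$. Then $H\le C$. Lemma \ref{L1} now follows from (\ref{bdry}) and from Lemma \ref{L5} with $a=0$ and $\theta=1$.

\subsection{Smoothing of subsolutions}

We prove Lemma \ref{L2}. In the interior (B) suffices. Near $\pl X$ we use a sup-convolution, with a penalty chosen so as to keep the boundary values and to control the normal slope.

In a collar of $\pl X$ we measure lengths with $\alpha$, and we fix $\theta\in(0,1/3)$ with $(1-3\theta)\alpha+dd^cu\ge0$ there. Set $u=0$ on $\pl X$. Comparison with a solution of the Poisson equation gives $u\le C\rho$. Let $x\mapsto x'$ be the projection of the collar onto $\pl X$, and fix an embedding of $\pl X$ in a Euclidean space.

For $y\in\pl X$, let $\beta(y)$ be the maximum of $dd^c\rho(\xi,\bar\xi)$ over $\xi\in\ker\pl\rho$ with $|\xi|\le1$. This is a continuous non-negative function. If $\beta(y)>0$, a quadratic correction of the extremal complex line gives a holomorphic disk $\gamma_y$ with
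\[
\gamma_y(0)=y,\qquad|\gamma_y'(0)|=1,\qquad\rho(\gamma_y(\zeta))=\beta(y)|\zeta|^2+O(|\zeta|^3).
\]
The small punctured disk lies in $X$. On it, $u\circ\gamma_y+(1-3\theta)|\zeta|^2+C|\zeta|^3$ is subharmonic and tends to $0$ at the origin. Hence, for small $s$,
\begin{equation}\label{disk}
\max_{|\zeta|=s}u(\gamma_y(\zeta))\ge-(1-3\theta)s^2-Cs^3 .
\end{equation}
This is uniform on sets where $\beta$ has a positive lower bound.

\smallskip
{\it Step 1: the sup-convolution.} Let $\phi(s)=\kappa^{-1}\log(1+\kappa s)$, with $\kappa\ge1$ large. Let $0<b\le1/(2\kappa)$ be small, and choose $\rho_1$ so that $|u|\le b$ on $\{\rho\le2\rho_1\}$. For large $k$ and $\rho(x)\le\rho_1$, define
\[
u_k(x)=\max_{\rho(y)\le2\rho_1}\Big\{u(y)-\phi\big(k|\rho(x)-\rho(y)|\big)-k^4|x'-y'|^4\Big\}.
\]
Then $u_k$ is Lipschitz, $u_k\ge u$, and $u_k\ge-\phi(k\rho)\ge-k\rho$. At a maximizing point the penalty is at most $2b$, so
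\begin{equation}\label{close}
k|\rho(x)-\rho(y)|\le4b,\qquad k\,\dist(x,y)\le Cb^{1/4}.
\end{equation}
Since $u\le C\rho$ and $\phi(s)\ge s/3$ for $s\le4b$, we have $u_k=0$ on $\pl X$ for large $k$.

We claim that $(1-\theta)\alpha+dd^cu_k\ge0$ on $\{0<\rho<\rho_1\}$. By the sub-mean value criterion, it is enough to find near each $x_0$ a $(1-\theta)\alpha$-plurisubharmonic minorant of $u_k$ which equals $u_k$ at $x_0$. Let $y_0$ be a maximizing point for $x_0$. The constants $C$ here do not depend on $\kappa,b,k$.

Suppose that $y_0\notin\pl X$. In a chart, take the translation from $x_0$ to $y_0$ and correct it by a linear term, as was done for (\ref{tang}). This gives a holomorphic map $\Psi$ with $\Psi(x_0)=y_0$, such that $\rho-\rho\circ\Psi$ has a critical point at $x_0$, and $\Psi-{\rm id}=O(\dist(x_0,y_0))$ in $C^2$. By (\ref{close}), the functions $k(\rho-\rho\circ\Psi)$ and $k(x'-\Psi(x)')$ are $O(b^{1/4})$ in $C^2$ near $x_0$. Since $0<\phi'\le1$, the penalty at $(x,\Psi(x))$ is bounded above by a smooth function $\Pi$, with equality at $x_0$ and $|\nabla^2\Pi|\le Cb^{1/4}$. For small $b$, the function $u\circ\Psi-\Pi$ is the required minorant.

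Suppose that $y_0\in\pl X$. Then $y_0=x_0'$, and the minorant $-\phi(k\rho)$ equals $u_k$ at $x_0$. Let $\sigma=k\phi'(k\rho(x_0))$. By maximality and the concavity of $\phi$,
\[
u(y)\le-\sigma\rho(y)+k^4|y'-y_0|^4\quad\text{near }y_0 .
\]
Comparing with (\ref{disk}) as $s\to0$ gives $\sigma\beta(y_0)\le1-3\theta$. Also $\sigma\rho(x_0)\le4b$ by (\ref{close}). For a unit vector $\xi$ at $x_0$ we have $dd^c\rho(\xi,\bar\xi)\le\beta(y_0)+C\rho(x_0)+C|\xi\rho|$. Since $\phi''=-\kappa\phi'^2$, we get
\begin{align*}
dd^c(-\phi(k\rho))(\xi,\bar\xi)&\ge-(1-3\theta)-Cb-C\sigma|\xi\rho|+\kappa\sigma^2|\xi\rho|^2\\
&\ge-(1-3\theta)-Cb-C/\kappa .
\end{align*}
This exceeds $-(1-\theta)$ if $\kappa$ is large and $b$ is small. The claim is proved.

\smallskip
{\it Step 2: gluing to the interior.} Choose $b'>0$ with $b'|dd^c\rho|\le c_0/4$ in the metric $\omega$. Choose $\rho_2\le\rho_1/8$ so that $|u|<b'\rho_1/8$ on $\{\rho\le\rho_2\}$. By (B) there is a smooth $\tilde u\ge u$ on $\{\rho>\rho_2/2\}$, with $\alpha+dd^c\tilde u\ge c_0\omega/2$ and with $\tilde u<b'\rho_1/8$ on $\{\rho=\rho_2\}$. Put $u'=\tilde u+b'(\rho-\rho_1/2)$.

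On $\{\rho=\rho_2\}$ we have $u'<u\le u_k$. On $\{\rho=\rho_1\}$ we have $u'>u_k$ for large $k$, by (\ref{close}) and the continuity of $\tilde u$. Fix such a $k$. Let $v$ equal $u_k$ for $\rho\le\rho_2$, $\max(u_k,u')$ for $\rho_2\le\rho\le\rho_1$, and $u'$ for $\rho\ge\rho_1$. Then $v$ is continuous on $\bar X$, and $\alpha+dd^cv\ge c\,\omega$ for some $c>0$.

\smallskip
{\it Step 3: the boundary slope.} Let $\sigma_0=\min(k,(1-3\theta)/\beta)$, a continuous function on $\pl X$. We claim that
\begin{equation}\label{slope}
u_k(x)\ge-\sigma_0(x')\rho(x)-O(\rho(x)^{3/2}),
\end{equation}
uniformly near $\pl X$. This is clear where $\sigma_0=k$. Elsewhere $\beta\ge(1-3\theta)/k$. There we define $s$ by $\beta(x')s^2=\rho(x)$, and we use in the definition of $u_k(x)$ the point $y$ of the disk $\gamma_{x'}$ which realizes (\ref{disk}). Its penalty is $O(s^3)$, and (\ref{slope}) follows.

Choose a smooth $\sigma_1>\sigma_0$ on $\pl X$ with $\sigma_1\beta<1$, and put $v_1=-\sigma_1(x')\rho+A\rho^2$. Along $\pl X$, the form $\alpha+dd^cv_1$ is positive on $\ker\pl\rho$. So for large $A$ it is positive in a neighborhood of $\pl X$.

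By (\ref{slope}), for small $\rho_3>0$ there is $c>0$ with $v_1<v-c$ on $\{\rho=\rho_3\}$. On the other hand, $v_1>v-c$ on $\{\rho=\rho_4\}$ for some $0<\rho_4<\rho_3$. By (B) and Dini's theorem, we can replace $v$ on $\{\rho\ge\rho_4\}$ by a smooth strictly $\alpha$-plurisubharmonic function which satisfies the same two inequalities. Let $\underline u$ equal $v_1$ for $\rho\le\rho_4$, equal $v-c$ for $\rho\ge\rho_3$, and be a regularized maximum of the two in between. This proves Lemma \ref{L2}, and with it Theorem \ref{T1}.

\subsection{The case of strongly pseudoconvex manifolds}

Extend $\vp_b$ to a smooth function on $\bar M$, and put $\hat\omega=\omega+dd^c(\vp_b+A\rho_0)$. For large $A$, the form $\hat\omega$ is K\"ahler, and $\sum\e'_m\ell_m$ is $\hat\omega$-plurisubharmonic for all $\e'$ near $\e$. So $\e$ is an interior point of the set $\cE$ attached to $\hat\omega$. A function $G$ solves the problem of Theorem \ref{T2} if and only if $G-\vp_b-A\rho_0$ is a Green's function for $\hat\omega$. Theorem \ref{T2} therefore follows from Theorem \ref{T1}(b).

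\section{Proof of Theorem \ref{T3}}

The examples are torus invariant, like the geodesic rays studied in \cite{SZ}. As in the product example of \cite{PS12}, the weights are bounded by restriction to the central fiber. On a line through the pole in $\{w=0\}$, a subsolution has the singularity $k\e\log|z|^2$. The mass of $\omega$ on that line is the mass of $dd^c\log|z|^2$, so $k\e\le1$.

For $\e=1/k$, consider
\[
G=\log(|z|^2+|w|^{2/k})-\log(1+|z|^2)+1-|w|^2 .
\]
This function is $\omega$-plurisubharmonic, is continuous off the pole, and satisfies (\ref{sub}). Where $w\ne0$, the form $\omega+dd^cG$ is locally the pull-back of the Fubini-Study form of ${\bf P}^{n-1}$ by $[w^{1/k}:z]$, so its $n$-th power vanishes. Off the pole, the Monge-Amp\`ere measure puts no mass on $\{w=0\}$, because $G$ is locally bounded. So $G$ is a Green's function, and $\cE=(0,1/k]$.

For $k\ge3$, Lemma \ref{L3} with $Z=\{w=0\}$ and $v=\log|w|^2$ shows that $G$ is unique. At points $(z,0)$ with $z\ne0$, it is not $C^\alpha$ for any $\alpha>2/k$. This proves (ii).

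For (i), let $R^2=\e/(1-\e)$, and define
\[
U=\begin{cases}
\log(1+|z|^2),&|z|\ge R,\\
\log(1+R^2)+\e\log(|z|^2/R^2),&R|w|\le|z|\le R,\\
\log(1+|z/w|^2)+\e\log|w|^2,&|z|\le R|w| .
\end{cases}
\]
The three pieces match to first order, so $U$ is $C^{1,1}$ off the origin. Each piece is plurisubharmonic, with complex Hessian of rank less than $n$. Also $U=\log(1+|z|^2)$ for $|w|=1$, and $U=\e\log(|z|^2+|w|^2)+O(1)$ at the origin. Hence the Green's function is $U-\log(1+|z|^2)+1-|w|^2$. Its second derivatives jump across $|z|=R$, which proves (i).

\end{document}
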